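# A short proof of the classification of standard Lyndon words in affine type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdieiev and Tsymbaliuk determined all standard Lyndon words of type $A_n^{(1)}$, for every order of the simple roots. We give a short proof of their theorem. It uses only three textbook facts about Lyndon words and the matrix realization of the Lie algebra.

## 1. Introduction

Lalonde and Ram [LR] showed that a Lie algebra with an ordered finite set of generators has a basis indexed by *standard Lyndon words*. In finite type, Leclerc [Le] gave a recursion for these words, and Rosso showed that they induce a convex order on the positive roots (see [Le, Proposition 26]).

Avdieiev and Tsymbaliuk [AT, Theorem 4.7] found all the words in type $A_n^{(1)}$, for every order. Their proof extends Leclerc's recursion to affine type and uses Rosso's theorem. For each family of roots, it runs through the decompositions into two roots and compares the resulting concatenations.

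Elkins and Tsymbaliuk later developed a theory for all untwisted affine types. In [ET1] they prove convexity and monotonicity theorems, using flags in the imaginary root spaces, and recover the type A formula for imaginary roots. In [ET2] they build on those theorems to prove periodicity for real roots. This gives a second route to the type A patterns, through a much larger and more general theory.

**What is new.** The theorem below is that of [AT], at full strength. Our contribution is the proof, which needs no Leclerc recursion, convexity theorem, monotonicity theorem or flags. It rests on three observations.

1. All comparisons of short words can be read from one greedy word (Lemma 3).
2. A standard word containing the least letter at least twice splits into two standard words that begin with that letter. One chain of inequalities, (7), controls these two factors. This replaces the case analysis of [AT] by three short induction steps.
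3. The formulas of period two and three need not be carried through the induction. They follow at the end from one rule: distribute $k$ copies of a word as evenly as possible.

No result of [AT], [ET1] or [ET2] is used. Some ideas are borrowed, and we prove them in the form we need. Working with extremal words of Lie polynomials is standard in Gröbner–Shirshov theory and underlies [LR, Le]; for Lemma 1(d), compare [ET1, Proposition 4.18]. The greedy rule and the inequalities of Lemma 3 appear in [AT, §4]. The even distribution of exponents has an analogue for the loop words of [NT].

## 2. The theorem

### The Lie algebra

Let $n\ge1$. Place the letters $0,1,\dots,n$ on a cycle and fix any total order $<$ on them. After rotating the cycle, we may assume that **$0$ is the least letter**. Let **$i$ be the second least letter**.

Between letters, $<$ always means this order. "Left", "right" and "nearest" refer to positions in the row $1,2,\dots,n$. Words are ordered lexicographically, a proper prefix being smaller.

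An *arc* is a nonempty connected proper subset of the cycle. An *interval* $J=[a,b]=\{a,a+1,\dots,b\}$ is an arc not containing $0$. We write $c$ for the interval $\{c\}$, and put $J^+=[a-1,b+1]\cap[1,n]$.

The positive part $\mathfrak n$ of the affine Lie algebra of type $A_n^{(1)}$ consists of the matrices in $\mathfrak{sl}_{n+1}(\mathbb C[t])$ that are strictly upper triangular at $t=0$ [K, Theorem 7.4]. Index rows and columns by $0,\dots,n$. The generators are $e_0=E_{n,0}\,t$ and $e_c=E_{c-1,c}$ for $c\in[1,n]$. Both $e_c$ and the letter $c$ have degree $\alpha_c$.

Put $\alpha_A=\sum_{c\in A}\alpha_c$ and $\delta=\alpha_0+\dots+\alpha_n$. For $J=[a,b]$ put
$$e_J=E_{a-1,b},\qquad f_J=E_{b,a-1},\qquad h_J=[e_J,f_J]=\sum_{c\in J}h_c .$$
The roots and root spaces are as follows.

| Root | Basis of the root space |
|---|---|
| $k\delta+\alpha_J$, $k\ge0$ (real) | $e_Jt^k$ |
| $k\delta-\alpha_J$, $k\ge1$ (real) | $f_Jt^k$ |
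| $k\delta$, $k\ge1$ (imaginary) | $h_1t^k,\dots,h_nt^k$ |

Matrix multiplication gives
$$[h_d,e_J]=[h_d,f_J]=0\quad\text{unless } d\in J^+. \tag{1}$$
If $|c-d|\le1$, then $[h_d,e_c]$ and $[h_d,f_c]$ are nonzero multiples of $e_c$ and $f_c$.

### Standard Lyndon words

A nonempty word is *Lyndon* if it is smaller than all its proper nonempty suffixes, or equivalently than all its nontrivial rotations. We use three classical facts [Lo, Chapter 5].

- **(F1)** If $u<v$ are Lyndon, then $uv$ is Lyndon.
- **(F2)** If $v$ is the longest proper Lyndon suffix of a Lyndon word $uv$, then $u$ is Lyndon. This is the *costandard factorization*.
- **(F3)** Define $\mathsf b[c]=c$ for letters and $\mathsf b[uv]=[\mathsf b[u],\mathsf b[v]]$ for costandard factorizations. These elements form a basis of the free Lie algebra. In the free associative algebra, $\mathsf b[u]$ equals $u$ plus a combination of larger words of the same degree.

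Map the free Lie algebra onto $\mathfrak n$ by $c\mapsto e_c$. A Lyndon word $u$ is *standard* if the image of $\mathsf b[u]$ is not a combination of the images of $\mathsf b[v]$ for Lyndon words $v>u$. By the grading, only words $v$ of the same degree matter. Below, "standard" always includes "Lyndon".

By linear algebra, there are exactly $\dim\mathfrak n_\alpha$ standard words of degree $\alpha$. For a real root $\alpha$, denote the unique one by $\mathrm{SL}(\alpha)$. Write
$$P_k(J)=\mathrm{SL}(k\delta+\alpha_J),\qquad M_k(J)=\mathrm{SL}(k\delta-\alpha_J).$$

### Statement

The *greedy word* $G(A)$ of an arc $A$ is built as follows. Start with the least letter of $A$. Then repeatedly append the largest unused letter of $A$ that is adjacent to a used letter.

For an interval $J$, let $w_J$ be the greedy word of the complement of $J$. For $c\in[1,n]$, let $c'$ be the letter one step from $c$ towards $i$, with $i'=i$. Put
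$$\ell_c=w_c\,c,\qquad L_c=\ell_{c'} .$$
Finally, put $L_J=L_c$, where $c$ is the element of $J$ nearest to $i$.

**Theorem** (Avdieiev–Tsymbaliuk). *For every arc $A$ we have $\mathrm{SL}(\alpha_A)=G(A)$. In particular, $M_1(J)=w_J$. For every $k\ge1$ the following hold.*

**(H)** *The standard words of degree $k\delta$ are*
$$H_k(c):=w_c\,L_c^{k-1}\,c,\qquad c\in[1,n].$$

**(M)** *We have $M_k(c)=w_cL_c^{k-1}$. If $|J|\ge2$ and $k\ge2$, let $c\in J$ minimize $w_c$. Then $c$ is an endpoint of $J$, and*
$$M_k(J)=w_c\,L_c^{k-2}\,w_{J\setminus c}.$$

**(P)** *Let $J=[a,b]$ and $L=L_J$. If $i\in J$, call the nonempty words among $(i-1)(i-2)\cdots a$ and $(i+1)(i+2)\cdots b$ the arms of $J$. Then $P_k(J)$ is given by this table.*

| $J$ | $k$ | $P_k(J)$ |
|---|---|---|
| left of $i$ | any | $L^k\,b(b-1)\cdots a$ |
| right of $i$ | any | $L^k\,a(a+1)\cdots b$ |
| $\{i\}$ | any | $L^k\,i$ |
| one arm $U$ | $2m$ | $L^m\,i\,L^m\,U$ |
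| one arm $U$ | $2m+1$ | $L^{m+1}\,U\,L^m\,i$ |
| two arms $U<V$ | $3m$ | $L^m\,i\,L^m\,V\,L^m\,U$ |
| two arms $U<V$ | $3m+1$ | $L^{m+1}\,V\,L^m\,i\,L^m\,U$ |
| two arms $U<V$ | $3m+2$ | $L^{m+1}\,U\,L^m\,i\,L^{m+1}\,V$ |

Section 7 matches this notation with that of [AT].

## 3. Words that represent vectors

Say that a word $u$ *represents* $x\in\mathfrak n$, and write $u\to x$, if $x$ is the image of a nonzero homogeneous Lie polynomial whose least word is $u$. Nonzero scalar factors in $x$ do not matter.

By (F3), such a polynomial is a nonzero multiple of $\mathsf b[u]$, with $u$ Lyndon, plus a combination of $\mathsf b[v]$ with $v>u$. So the words that represent something are exactly the Lyndon words, and

> a Lyndon word is standard if and only if it does not represent the zero vector.

**Lemma 1.**

(a) *If $u\to x$, $v\to y$ and $u<v$, then $uv\to[x,y]$.*

(b) *If distinct words of the same degree represent $x_1,\dots,x_r$, then the least of them represents $x_1+\dots+x_r$.*

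(c) *If $W$ is standard and $T$ and $W$ represent the same vector, then $T\le W$. Thus, for a real root $\alpha$, $\mathrm{SL}(\alpha)$ is the largest word representing a nonzero vector of $\mathfrak n_\alpha$.*

(d) *If $uv$ is standard, $u\to x$ and $v\to y$, then $uv\to[x,y]\neq0$. In particular, if a standard word is a product of two Lyndon words, then both are standard.*

*Proof.* (a) If homogeneous polynomials $X,Y$ have least words $u,v$, then $XY$ and $YX$ have least words $uv$ and $vu$. By (F1), $uv<vu$.

(b) Add the polynomials.

(c) The common vector $x$ is nonzero, so $T$ and $W$ have the same degree. If $W<T$, then (b) gives $W\to x-x=0$, a contradiction.

(d) We have $u<uv<v$, so (a) applies. Since $uv$ is standard, $[x,y]\ne0$. Hence neither $x$ nor $y$ can be zero. ∎

**Blocks.** A *block* is a word that begins with $0$ and contains no other $0$. Every block is Lyndon. A word beginning with $0$ is uniquely a product of blocks. Since $0$ is the least letter, *two such words compare lexicographically as sequences of blocks*.

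**Splitting.** Let $W$ be a standard word with at least two zeros. Its last block is a proper Lyndon suffix. So its longest proper Lyndon suffix contains $0$, and therefore begins with $0$. By (F2) and Lemma 1(d), $W$ is a product of two standard words, each beginning with $0$. We call them *the factors* of $W$. If they are named $u,v$ **in either order**, then
$$W\le uv, \tag{2}$$
because $uv$ is a rotation of $W$.

## 4. Greedy words and lower bounds

We state the greedy rule for words in place of letters, since we shall use it twice.

Let $A$ be an arc. For each $c\in A$, let $z_c$ be a word representing $\lambda_ce_ct^{k_c}$, where $\lambda_c\in\mathbb C$ and $k_c\ge0$. Assume that none of these *pieces* is a prefix of another. Their *greedy product* starts with the least piece, and repeatedly appends the largest unused piece whose index is adjacent to a used index.

**Lemma 2.** *If all $\lambda_c\ne0$, the greedy product represents a nonzero vector. If some ordering of the pieces gives a standard word, then all $\lambda_c\ne0$ and that word is the greedy product.*

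*Proof.* An ordering $z_{c_1}\cdots z_{c_r}$ can be Lyndon only if its first piece is the least. In that case $z_{c_1}\cdots z_{c_{s-1}}<z_{c_s}$ for each $s\ge2$. By Lemma 1(a), the word represents
$$\Big(\prod_c\lambda_ct^{k_c}\Big)\,[\cdots[e_{c_1},e_{c_2}],\dots,e_{c_r}].$$
This is nonzero exactly when all $\lambda_c\ne0$ and each of $c_2,\dots,c_r$ is adjacent to an earlier index. The greedy ordering is the largest such ordering. The degree is then a real root, so Lemma 1(c) finishes the proof. ∎

Taking $z_c=c$ proves $\mathrm{SL}(\alpha_A)=G(A)$.

**Lemma 3.**

(a) *If $K$ is an interval and $c\in K$, then $w_K\le w_c$.*

(b) *We have $w_1<\dots<w_i>\dots>w_n$, and likewise for the words $\ell_c$. Consequently*
$$L_J=\max\{\ell_d: d\in J^+\}. \tag{3}$$

(c) *If $|J|\ge2$ and $c\in J$ minimizes $w_c$, then $c$ is an endpoint of $J$, $c'\in J\setminus c$, and $w_c<w_{J\setminus c}<L_c$.*

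*Proof.* The greedy rule also makes sense on the whole cycle, where it gives a word $g$. Let $0\in A\subsetneq B$, with $A$ an arc and $B$ an arc or the whole cycle. Then $G(A)$ and $G(B)$ agree until $G(B)$ first uses a letter outside $A$. At that position $G(A)$ has ended or has a smaller letter. This proves (a).

Let $p(J)$ be the first position in $g$ occupied by a letter of $J$. By the same observation, $w_J$ agrees with $g$ before position $p(J)$ and falls below $g$ there. Hence
$$p(J)<p(K)\ \Longrightarrow\ w_J<w_K. \tag{4}$$

After the initial $0$, the rule building $g$ has two candidates as long as two or more letters are unused. So it chooses $i$ last. Thus $g$ consists of $0$, then a shuffle of $1\,2\cdots(i-1)$ and $n(n-1)\cdots(i+1)$, then $i$. Now (4) gives (b). The words $\ell_c$ are ordered like the $w_c$, because the latter are distinct and have equal length.

In (c), part (b) shows that $c$ is an endpoint and that its neighbour in $J$ is $c'$. By (4), $c$ is the first letter of $J$ to occur in $g$. So (4) and (a) give $w_c<w_{J\setminus c}\le w_{c'}<L_c$. ∎

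**Lower bounds.** We know that $w_J\to f_Jt$. Lemma 1(a) gives $\ell_c\to h_ct$, and so $L_c\to h_{c'}t$.

For $m\ge0$ we have $L_c<L_c^mc$. We also have $w_cL_c^m<L_c$, by comparing first blocks: $w_c<\ell_c\le L_c$. Repeated use of Lemma 1(a) therefore gives, for $k\ge1$,
$$L_c^kc\to e_ct^k,\qquad w_cL_c^{k-1}\to f_ct^k,\qquad H_k(c)\to h_ct^k,\qquad w_cL_c^{k-2}w_{J\setminus c}\to f_Jt^k. \tag{5}$$
In the last formula $k\ge2$, and $J,c$ are as in Lemma 3(c), which supplies the required inequality $w_c<w_{J\setminus c}$.

Now let $J=[a,b]$ be any interval, with $c$ its element nearest to $i$. Appending letters one at a time shows that $L_c^k\,c\,(c+1)\cdots b\,(c-1)\cdots a$ represents $e_Jt^k$. By Lemma 1(c), $P_k(J)>L_J$ for $k\ge1$. Every nonempty suffix of a Lyndon word is at least the word itself. Hence
$$\text{every block of }P_k(J)\text{ is }\ge L_J. \tag{6}$$

## 5. The induction

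We prove (H), (M) and the following weak form of (P) together, by induction on $k\ge1$.

**(P′)** *Every block of $P_k(J)$ begins with $L_J$.*

To prove (P′), it suffices to show that every block begins with some $\ell_d$, $d\in J^+$. Indeed, (3) and (6) then force $\ell_d=L_J$, since these two words have the same length.

By counting letters, (P′) implies that $P_k(J)$ is a concatenation of $k$ copies of $L_J$ and the letters of $J$, each used once. It cannot end with $L_J$, since it is Lyndon and $L_J<P_k(J)$. In particular, (P′) gives $P_k(c)=L_c^kc$.

### The case $k=1$

Statement (M) is already proved. Every nonempty prefix of a standard block is standard: delete the last letter repeatedly and apply Lemma 1(d).

So a standard word of degree $\delta$ ending in $c$ must be $w_cc=\ell_c$. There are $n$ standard words of that degree, which proves (H).

The prefix of $P_1(J)$ of length $n+1$ is standard. The only root of height $n+1$ is $\delta$, so this prefix is some $\ell_d$. The next letter $c$ lies in $J$. Since $\ell_dc$ is standard, Lemma 1(d) gives $[h_d,e_c]\ne0$. Hence $d\in J^+$, which proves (P′).

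### The case $k\ge2$

For $1\le j<k$, every interval $K$ and every $c\in K$, the induction hypothesis gives
$$\boxed{\,M_j(K)\ \le\ M_j(c)=w_cL_c^{j-1}\ <\ H_j(c)\ \le\ \ell_c\,}. \tag{7}$$
The first inequality is Lemma 3(a) if $j=1$, and is trivial if $K=\{c\}$. Otherwise, let $d\in K$ minimize $w_d$. Then (M) and Lemma 3(c) give $M_j(K)<w_dL_d^{j-1}\le w_cL_c^{j-1}$. The second inequality compares a word with an extension of it. The third is an equality for $j=1$, and follows by comparing first blocks for $j\ge2$.

We draw two consequences for a standard word $W$ with $k$ zeros. Its factors $u,v$, named in either order, have fewer than $k$ zeros each.

**(A)** *If $u$ has imaginary degree and $v$ has degree $m\delta\pm\alpha_J$, then $u\le L_J$.*

Indeed, $u=H_j(d)$ by induction, and $u\to h_dt^j$ by (5). Lemma 1(d) and (1) give $d\in J^+$. Hence $u\le\ell_d\le L_J$ by (7) and (3).

**(B)** *If $u=M_j(K)$, $c\in K$ and $W\ge w_cL_c^{k-2}$, then $K=\{c\}$.*

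Indeed, $M_j(c)\le w_cL_c^{k-2}\le W\le uv$ by (2). Comparing the first $j$ blocks gives $M_j(c)\le u$. By (7), equality holds, so $K=\{c\}$.

**Proof of (P′).** Let $W=P_k(J)$. By (6), both factors are $\ge L_J$.

Neither factor has the form $M_j(K)$. Otherwise $\alpha_J+\alpha_K$ would be a root, so $K$ would be adjacent to $J$ and would contain some $d\in J^+$. Then (7) would give $M_j(K)<\ell_d\le L_J$.

So each factor either has imaginary degree or is $P_j(K)$ with $K\subseteq J$. In the first case it equals $L_J$, by (A). In the second case, by induction, its blocks begin with $L_K=\ell_d$ for some $d\in K^+\subseteq J^+$. This proves (P′).

**Proof of (H).** Let $W$ be standard of degree $k\delta$. Imaginary root spaces commute with each other, so by Lemma 1(d) the factors of $W$ have real degrees. They are $u=M_j(K)$ and $v=P_{k-j}(K)$ for some $j$ and $K$, and $W\to h_Kt^k$.

Choose $c\in K$ with $H_k(c)$ least. By (5) and Lemma 1(b), $H_k(c)$ also represents $h_Kt^k=\sum_{d\in K}h_dt^k$. Hence, by Lemma 1(c) and (2),
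$$H_k(c)\le W\le uv.$$
By (B), $K=\{c\}$. So $uv=w_cL_c^{j-1}\cdot L_c^{k-j}c=H_k(c)$, and $W=H_k(c)$. There are $n$ standard words of degree $k\delta$, so every $H_k(c)$ occurs.

**Proof of (M).** Let $W=M_k(J)$ and let $c\in J$ minimize $w_c$. Put $z=L_c$ if $J=\{c\}$, and $z=w_{J\setminus c}$ otherwise. The claimed word is $T=w_cL_c^{k-2}z$, and $T\le W$ by (5) and Lemma 1(c).

The word $W$ contains fewer letters $c$ than zeros, and so does one of its factors, say $u$. Thus $u=M_j(K)$ with $c\in K$. By (B), $u=w_cL_c^{j-1}$. We claim that the other factor $v$ satisfies
$$L_c^{k-1-j}z\ \le\ v\ \le\ L_c .$$
The left inequality comes from cancelling $u$ in $T\le W\le uv$. If $J=\{c\}$, the right inequality is (A). Otherwise it follows from (7), since $v=M_{k-j}(J\setminus c)$ and $c'\in J\setminus c$.

These inequalities force $j=k-1$. If $J=\{c\}$, they then give $v=L_c=z$. Otherwise $v=M_1(J\setminus c)=z$. In both cases $uv=T$, so $W=T$.

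This completes the induction.

## 6. From (P′) to (P)

Let $W=P_k(J)$, write $L=L_J=\ell_d$, and put $S=\{c\in J:|c-d|\le1\}$. Explicitly,

- $S=\{b\}$ if $J$ is left of $i$;
- $S=\{a\}$ if $J$ is right of $i$;
- $S=J\cap\{i-1,i,i+1\}$ if $i\in J$.

By (P′) and the remarks following it, $W$ is a product, in some order, of pieces
$$z_c=L^{k_c}c\quad(c\in J),\qquad \sum_c k_c=k.$$
No word of the form $L^qc$, with $c\neq0$, is a proper prefix of another. Among these words, a larger exponent gives a smaller word, and ties are decided by the last letter.

By Lemma 1(a), $L^qc$ represents $(\operatorname{ad}h_dt)^qe_c$. This is a multiple of $e_ct^q$, and is nonzero exactly when $q=0$ or $c\in S$. So Lemma 2 shows that $k_c=0$ outside $S$, and that $W$ is the greedy product of its pieces.

For any other distribution of the $k$ copies of $L$ over $S$, the greedy product is at most $W$, by Lemmas 2 and 1(c). A greedy product begins with its least piece. Therefore **the distribution belonging to $W$ makes the least piece as large as possible**.

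This condition determines the distribution. Write $k=q|S|+s$ with $1\le s\le|S|$. The *balanced* distribution gives exponent $q+1$ to the $s$ largest letters of $S$ and exponent $q$ to the rest of $S$. Its least piece is $L^{q+1}c_*$, where $c_*$ is the $s$-th largest letter of $S$. Any other distribution exceeds the balanced one at some $c$. Then either $k_c\ge q+2$, or $k_c=q+1$ and $c<c_*$. In both cases $L^{k_c}c<L^{q+1}c_*$. Hence:

> $P_k(J)$ is the greedy product for the balanced distribution.

It remains to write out this product. If $|S|=1$, it starts at an endpoint of $J$ and the order is forced. This gives the first three rows of (P). Otherwise $S$ consists of $i$ and the first letters of the arms, and we have:

| Arms | $k$ | Exponents at $i,U$ (and $V$) | Least piece is at |
|---|---|---|---|
| $U$ | $2m$ | $m,\ m$ | $i$ |
| $U$ | $2m+1$ | $m,\ m+1$ | $U$ |
| $U<V$ | $3m$ | $m,\ m,\ m$ | $i$ |
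| $U<V$ | $3m+1$ | $m,\ m,\ m+1$ | $V$ |
| $U<V$ | $3m+2$ | $m,\ m+1,\ m+1$ | $U$ |

All remaining pieces are single letters larger than $i$, so they exceed every piece that begins with $0$ or $i$. If the greedy product starts in an arm, it therefore finishes that arm, takes the piece at $i$, and then takes the other arm, if there is one. If it starts at $i$, then $m\ge1$, so the first piece of each arm begins with $0$. It then takes the arms whole, the larger one first. These are the last five rows of (P), and the theorem is proved. ∎

**Example.** Take $n=3$ and the order $0<2<1<3$, so $i=2$. Then $w_1=032$, $w_2=031$, $w_3=012$, and every $L_c$ equals $L=0312$. For $J=[1,3]$,
$$P_1(J)=L\,3\,2\,1,\qquad P_2(J)=L\,1\,2\,L\,3,\qquad P_3(J)=L\,2\,L\,3\,L\,1,$$
and $M_k(J)=012\,L^{k-2}\,03$ for $k\ge2$.

## 7. Comparison with the statement in [AT]

In [AT] the least letter is called $1$. Subtract $1$ modulo $n+1$ from each of their letters. Their words $\ell_c(\delta)$ and $\ell_{c+\operatorname{sgn}(i-c)}(\delta)$ then become our $\ell_c$ and $L_c$. The first formula of their Theorem 4.7 is (H), and the next six are (P).

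Their last formula concerns roots $\beta=\delta-\alpha_J$. It says that if $\mathrm{SL}(\delta+\beta)=uv$ is the costandard factorization, then
$$\mathrm{SL}(k\delta+\beta)=u\,\ell^{\,k-1}v\qquad(k\ge1)$$
for a fixed word $\ell$ among $\ell_1,\dots,\ell_n$. In the notation of our proof of (M),
$$\mathrm{SL}(k\delta+\beta)=M_{k+1}(J)=w_cL_c^{k-1}z.$$
For $k=1$ this word has exactly two blocks, so its costandard factorization is $w_c\cdot z$ by Section 3. Their formula follows, with the explicit values $u=w_c$, $\ell=L_c$ and $v=z$.

Their Theorem 4.2 is the special case $0<1<\dots<n$. Our proof also covers $n=1$, which they treat separately in Proposition 3.7.
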